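# Fusion products and local Weyl modules for current superalgebras of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brito, Calixto and Macedo found defining relations for fusion products of generalized Kac modules of $\mathfrak{sl}(1|2)$. We extend their theorem to a family of generalized Kac modules of $\mathfrak{gl}(m|n)$, for all $m\ge2$ and $n\ge1$, and to $\mathfrak{osp}(M|2)$, $\mathfrak{osp}(4|2n)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$. For $\mathfrak{sl}(1|2)$ with their Borel subalgebra, we prove the Feigin–Loktev conjecture for all finite-dimensional highest weight modules, including the atypical simple ones. We also compute the dimension of every local Weyl module of $\mathfrak{gl}(m|1)[t]$ for every non-distinguished Borel subalgebra.

## 1. Known results and new results

We work over $\mathbb C$. Let $T_1,\dots,T_N$ be finite-dimensional highest weight modules of a Lie superalgebra $\mathfrak g$, with highest weight vectors $v_i$. Let $z_1,\dots,z_N\in\mathbb C$ be distinct. The tensor product $T=\bigotimes T_i^{z_i}$ of evaluation modules is generated over $\mathfrak g[t]$ by $v=\bigotimes v_i$, so the $t$-degree on $U(\mathfrak g[t])$ gives a filtration $T^{\le j}$. The associated graded module is the *fusion product* $T_1^{z_1}*\dots*T_N^{z_N}$. Feigin and Loktev [FL] conjectured that fusion products do not depend on the $z_i$.

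For simple Lie algebras, Naoi [N] gave defining relations for fusion products of Kirillov–Reshetikhin modules, building on [FF, CV, AK, DK]. For superalgebras, local Weyl modules and generalized Kac modules were introduced in [CLS, BaCM]. The best results I know on their fusion products and dimensions are the following.

* Feigin and Makedonskyi [FM] treated local Weyl modules of $\mathfrak{osp}(1|2)[t]$. Kus [K] treated fusion products for $\mathfrak{osp}(1|2)$ and for certain $\mathfrak{osp}(1|2n)$-modules.
* Brito, Calixto and Macedo [BCM, Theorem 4.12] identified fusion products of generalized Kac modules of $\mathfrak{sl}(1|2)$ with Chari–Venkatesh modules. They also computed the dimensions of those local Weyl modules whose simple quotient is an evaluation module.
* Rani and Setia [RS] reproved this identification and computed graded characters of these Weyl modules.

Higher rank, atypical simple factors [BCM, Remark 4.15] and the remaining Weyl modules [BCM, Remark 3.10] are not treated in [BCM] or [RS]. Our theorems address all three.

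### Setting

We consider superalgebras $\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g_j$ with odd part $\mathfrak g_{-1}\oplus\mathfrak g_1$. The even part is a direct sum of ideals $\mathfrak s\oplus\mathfrak k$, with $\mathfrak k\subset\mathfrak g_0$. Write $L_{\mathfrak s}(\nu)$ for the simple $\mathfrak s$-module of highest weight $\nu$. There are two cases.

**Case I.** Here $\mathfrak g=\mathfrak{gl}(m|n)=\mathfrak{gl}(V)$ with $n\ge1$, and we fix $1\le p<m$. Write $V=V_+\oplus H\oplus V_-$. The summands have dimensions $(p|0)$, $(0|n)$, $(m-p|0)$ and degrees $1,0,-1$. Then $\mathfrak s=\mathfrak{gl}_m$ and $\mathfrak k=\mathfrak{gl}_n$. With $\omega_i=\epsilon_1+\dots+\epsilon_i$, put
$$f=E_{p+1,p},\qquad \omega=\omega_p,\qquad k_0=2n-1,\qquad d(k)=2^{mn}\dim L_{\mathfrak s}((k-n)\omega).$$

**Case II.** Here $\mathfrak s=\mathfrak{sl}_2=\langle e,h,f\rangle$, the odd part is a sum of $M$ copies of $\mathbb C^2$, and the grading is by $\operatorname{ad}h$. This covers $\mathfrak{osp}(M|2)$. It also covers $\mathfrak{osp}(4|2n)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$, with $M=4n,4,7,8$ respectively. Let $\omega$ be the fundamental weight, and put
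$$k_0=\max(1,M-1),\qquad d(k)=2^{M-1}(2k+2-M).$$

In both cases put $\mathfrak s_0=\mathfrak s\cap\mathfrak g_0$, $\mathfrak q=\mathfrak s_0\oplus\mathfrak g_1\oplus\mathfrak g_2$ and $\mathfrak p=\mathfrak k\oplus\mathfrak q$. We regard $\omega$ as a character of $\mathfrak q$. Highest weights refer to $\mathfrak b=\mathfrak h\oplus\mathfrak n^+$, the sum of $\mathfrak g_1\oplus\mathfrak g_2$ and the standard Borel subalgebra of $\mathfrak g_0$. For $\mathfrak{sl}(1|2)\cong\mathfrak{sl}(2|1)$ this is the Borel subalgebra used in [BCM]. All our results for $\mathfrak{gl}$ restrict to $\mathfrak{sl}$, since the modules are generated over $\mathfrak n^-[t]$.

Let $L$ be a finite-dimensional simple $\mathfrak k$-module, and let $\mathfrak q$ act on it by $k\omega$. The corresponding *generalized Kac module* is
$$K(k,L)=\big(U(\mathfrak g)\otimes_{U(\mathfrak p)}L\big)\big/U(\mathfrak g)f^{k+1}L .$$

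For an element $X$, put $X(s)=\sum_{j\ge0}(X\otimes t^j)s^{j+1}$. For a product $w=X_1\cdots X_r$, put $w(s)=X_1(s)\cdots X_r(s)$. The relation "$\deg P(s)\le D$" means that the coefficient of $s^a$ in $P$ vanishes for every $a>D$.

For a partition $\xi=(k_1\ge\dots\ge k_N>0)$, put
$$|\xi|=\sum_ik_i,\qquad D_\xi(r)=\sum_i\min(r,k_i).$$
Let $L$ be a finite-dimensional $\mathfrak k[t]$-module. Let $X\otimes t^j\in\mathfrak q[t]$ act on it by $\delta_{j0}|\xi|\omega(X)$. Define the *Chari–Venkatesh module* $\mathcal V(\xi,L)$ as the quotient of $U(\mathfrak g[t])\otimes_{U(\mathfrak p[t])}L$ by the relations
$$\deg f(s)^r\,l\le D_\xi(r)\qquad(r\ge1,\ l\in L).$$

### Theorems

**Theorem A.** *In Case I or II, let $\xi=(k_1\ge\dots\ge k_N)$ with $k_N\ge k_0$. Let $L_1,\dots,L_N$ be finite-dimensional simple $\mathfrak k$-modules. Then*
$$K(k_1,L_1)^{z_1}*\dots*K(k_N,L_N)^{z_N}\cong\mathcal V\big(\xi,\;L_1^{z_1}*\dots*L_N^{z_N}\big),$$
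*and this module has dimension $\prod_i d(k_i)\dim L_i$.*

*In particular, it is independent of the $z_i$ whenever the fusion product of the $L_i$ is. This holds if, on each simple factor of $\mathfrak k$, the highest weight of each $L_i$ is a multiple, possibly zero, of a cominuscule fundamental weight.*

In type $A$ every fundamental weight is cominuscule. So the last condition is automatic for $\mathfrak{gl}(m|1)$, $\mathfrak{gl}(m|2)$, $\mathfrak{osp}(3|2)$ and $D(2,1;\alpha)$. For $\mathfrak{gl}(m|1)$ the condition $k_N\ge k_0$ is also automatic. The main theorem of [BCM] is the case $(m,n)=(2,1)$.

When $n=1$, we give the odd basis vector the index $0$ and the weight $\delta$. We write $K(k,c)$ for the generalized Kac module of highest weight $k\omega_p+c\delta$.

For $\mathfrak{gl}(2|1)$ put $x=E_{20}$ and $y=E_{01}$, so that $f=xy+yx$. After twisting by a multiple of the supertrace, any highest weight has the form $k\epsilon_1+c\delta$. Finite-dimensional highest weight modules with $k=0$ are one-dimensional and can be ignored.

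**Theorem B.** *Let $T_1,\dots,T_N$ be arbitrary finite-dimensional highest weight $\mathfrak{gl}(2|1)$-modules, of highest weights $\lambda_i=k_i\epsilon_1+c_i\delta$ with $k_i\ge1$. For a word $w$ in $f,x,y$, let $\deg_iw$ be the number of its letters that do not kill $v_i$. Put*
$$D(w)=\sum_i\min(k_i,\deg_iw),\qquad a_r=\sum_{xv_i\ne0}(k_i+c_i)+\sum_{xv_i=0}\min(k_i,r+1).$$
*Then $T_1^{z_1}*\dots*T_N^{z_N}$ is generated by $v$ with the following defining relations, for $j,r\ge0$ and $h\in\mathfrak h$:*
$$\mathfrak n^+[t]v=0,\qquad (h\otimes t^j)v=\delta_{j0}\sum_i\lambda_i(h)\,v,$$
$$\deg w(s)v\le D(w)\qquad(w=f^r,\ f^rx,\ f^ry),\tag{1}$$
$$\deg\big((r+1)f(s)^rx(s)y(s)-a_r\,s\,f(s)^{r+1}\big)v\le D(f^rxy).\tag{2}$$
*In particular, it is independent of the $z_i$.*

Now let $\mathfrak g=\mathfrak{gl}(m|1)$. Up to conjugacy, the choices $1\le p<m$ give all its non-distinguished Borel subalgebras. Let $e_i,h_i,f_i$ $(1\le i<m)$ be the Chevalley generators of $\mathfrak{sl}_m$, and put $h_0=E_{00}+E_{p+1,p+1}$.

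Let $\psi\in\mathfrak h[t]^*$ satisfy $\ell_i:=\psi(h_i)\in\mathbb Z_{\ge0}$ for $1\le i<m$. The *local Weyl module* $W(\psi)$ is generated by $v$ with relations
$$\mathfrak n^+[t]v=0,\qquad Xv=\psi(X)v\ \ (X\in\mathfrak h[t]),\qquad f_i^{\ell_i+1}v=0.$$
Twisting by a character of $\mathfrak g[t]$, we may assume that $\psi(E_{mm}\otimes\mathbb C[t])=0$. Put
$$\phi_i=\sum_{j\le i}\binom mj\ \ (i<p),\qquad \phi_p=2^m,\qquad \phi_i=\sum_{j\ge i}\binom mj\ \ (i>p).$$
For $i<p$ let $\Phi_i=\Lambda^iV$. For $i>p$ let $\Phi_i$ be $\Lambda^{m-i}V^*$ twisted by the supertrace. These are simple modules of dimension $\phi_i$, with highest weights $\omega_i$ and $\omega_i-\delta$ respectively.

**Theorem C.** *The module $W(\psi)$ is nonzero if and only if there are monic polynomials $P_i$ of degree $\ell_i$ such that, for all $g\in\mathbb C[t]$,*
$$\psi(h_i\otimes g)=\sum_{P_i(z)=0}g(z)\quad(1\le i<m),\qquad \psi(h_0\otimes P_p\,g)=0.\tag{3}$$
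*Roots are counted with multiplicity. In that case*
$$\dim W(\psi)=\prod_{i=1}^{m-1}\phi_i^{\ell_i}.$$
*If moreover $\psi(t\mathfrak h[t])=0$, then $W(\psi)$ is the fusion product of $\ell_i$ copies of each $\Phi_i$ $(i\ne p)$ and of $K(1,c_1),\dots,K(1,c_{\ell_p})$. This holds for all fusion parameters and all $c_j$ with $\sum c_j=\psi(h_0)$.*

I make no claim about Theorem A when $k_N<k_0$, or about orthosymplectic superalgebras outside Case II.

### Naoi's theorem

We use the following case of [N, Theorem B]. At a cominuscule node, the graded Kirillov–Reshetikhin modules are the simple evaluation modules [C].

**(N)** For a simple Lie algebra and cominuscule nodes $i_1,\dots,i_N$, consider the fusion product of the simple modules of highest weights $k_a\omega_{i_a}$. It is generated by a vector $v$ of weight $\sum k_a\omega_{i_a}$ with defining relations $\mathfrak n^+[t]v=0$, $t\mathfrak h[t]v=0$ and
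$$\deg f_i(s)^rv\le\sum_{a:\,i_a=i}\min(r,k_a)\qquad\text{for all nodes }i\text{ and all }r\ge1.$$

Fusion commutes with outer tensor products. The fusion product of one-dimensional modules is their tensor product evaluated at $0$. Hence (N) gives the last sentence of Theorem A.

## 2. Reduction of Theorem A to commutative algebra

Put $u=1/s$. On $T=\bigotimes T_i^{z_i}$, the series $X(s)$ acts as $\sum_iX^{(i)}/(u-z_i)$, where $X^{(i)}$ acts on the $i$th factor.

**Lemma 1.** *Let $P=\sum_{a\ge0} P_as^a$ be a $T$-valued rational function of $u$ whose only poles are at the $z_i$, of orders at most $e_i$. Suppose that $P_a\in T^{\le a-c}$ for all $a$. Then $P_a\in T^{\le a-c-1}$ for $a>\sum e_i$.*

*Proof.* The series $\prod(1-z_is)^{e_i}P=s^{\sum e_i}\prod(u-z_i)^{e_i}P$ has degree at most $\sum e_i$. So for $a>\sum e_i$, the vector $P_a$ is a linear combination of the $P_{a'}$ with $a'<a$. ∎

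**Lemma 2.** *The fusion product in Theorem A is a quotient of $\mathcal V(\xi,L)$, where $L=L_1^{z_1}*\dots*L_N^{z_N}$.*

*Proof.* The map $\bigotimes L_i^{z_i}\to T$ is filtered. It therefore induces a $\mathfrak k[t]$-map $L\to\operatorname{gr}T$, whose image generates $\operatorname{gr}T$.

The algebra $\mathfrak q[t]$ acts by scalars on the image of $\bigotimes L_i$. Hence $t\mathfrak q[t]$ kills the image of $L$, and $\mathfrak q$ acts on it by $|\xi|\omega$.

Finally, $f^{k_i+1}L_i=0$ in $K(k_i,L_i)$. So for $l\in\bigotimes L_i$, the pole of $f(s)^rl$ at $z_i$ has order at most $\min(r,k_i)$. Lemma 1 gives the remaining relations. ∎

**Lemma 3.** *If $k\ge k_0$, then $\dim K(k,L)\ge d(k)\dim L$.*

*Proof.* Let $\mathcal M=U(\mathfrak g)\otimes_{U(\mathfrak p)}L$. Let $\mathcal M'$ be the intersection of the kernels of all $\mathfrak s$-maps $\varphi:\mathcal M\to Q$ with $Q$ finite-dimensional.

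For any such $\varphi$, the map $w\mapsto(X\mapsto\varphi(Xw))$ is an $\mathfrak s$-map from $\mathcal M$ to $\operatorname{Hom}(\mathfrak g,Q)$. Hence $\mathcal M'$ is a $\mathfrak g$-submodule. It contains $f^{k+1}L$ by $\mathfrak{sl}_2$-theory. So $\mathcal M/\mathcal M'$ is a quotient of $K(k,L)$.

Filter $\mathcal M$ by the number of odd factors. By PBW, the associated graded $\mathfrak s$-module is a direct sum of parabolic Verma modules $\Delta(\nu)$. Here $\nu$ runs over the highest weights of the $\mathfrak s_0$-module $\Lambda(\mathfrak g_{-1})\otimes L$, and $\Lambda$ is the ordinary exterior algebra.

Let $h$ be the coroot belonging to $f$. Then $\nu(h)\ge k-2n$ in Case I and $\nu(h)\ge k-M$ in Case II. Thus $\nu(h)\ge-1$, and $\nu+\rho$ is dominant. Each $\Delta(\nu)$ is therefore projective in the parabolic category $\mathcal O$ [H, §§3.8, 9.8], and the filtration splits. Consequently $\mathcal M/\mathcal M'=\bigoplus_{\nu(h)\ge0}L_{\mathfrak s}(\nu)$.

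Let $\chi(\varphi)=\sum_ww\big(\varphi/\prod_{\alpha>0}(1-e^{-\alpha})\big)$ be the Weyl character operator of $\mathfrak s$. It is linear over Weyl-invariant functions. It kills $e^\nu$ when $\nu(h)=-1$. It takes the same value on $e^\nu$ as on the character of the simple $\mathfrak s_0$-module of highest weight $\nu$. Hence
$$\operatorname{ch}_{\mathfrak s}\mathcal M/\mathcal M'=\dim L\cdot\chi\big(e^{k\omega}\operatorname{ch}\Lambda(\mathfrak g_{-1})\big).$$

In Case I, $\operatorname{ch}\Lambda(\mathfrak g_{-1})=e^{-n\omega}\prod_{i=1}^m(1+e^{\epsilon_i})^n$, and the product is Weyl-invariant. The dimension is therefore $d(k)\dim L$.

In Case II the dimension is $\dim L\cdot\sum_j\binom Mj(k+1-j)=d(k)\dim L$. ∎

Symmetric algebras and symmetric powers are taken in the super sense. Let $\Pi_r\subset S^r(\mathfrak g/\mathfrak p)$ be the $\mathfrak p$-submodule generated by $f^r$. Let $\mathcal C_\xi$ be the quotient of $S((\mathfrak g/\mathfrak p)[t])$ by the relations $\deg w(s)\le D_\xi(r)$, for $r\ge1$ and $w\in\Pi_r$.

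**Lemma 4.** $\dim\mathcal V(\xi,L)\le\dim L\cdot\dim\mathcal C_\xi$.

*Proof.* Filter $\mathcal V(\xi,L)$ by PBW degree, starting from $L$. Each step is $\mathfrak p[t]$-stable. So the associated graded space is a module over $S((\mathfrak g/\mathfrak p)[t])$, generated by $L$, with a compatible action of $\mathfrak p$.

Its annihilator is $\mathfrak p$-stable and contains the relations for $w=f^r$. Since $w\mapsto w(s)$ is $\mathfrak p$-equivariant, the annihilator contains the relations for all $w\in\Pi_r$. ∎

By Lemmas 2–4, Theorem A follows from the inequality
$$\dim\mathcal C_\xi\le\prod_id(k_i)\qquad(k_N\ge k_0).\tag{4}$$
We prove it in §4 for Case I and in §5 for Case II.

## 3. A functorial family of algebras

For finite-dimensional superspaces $E,F$ there is a natural embedding $S^rE\otimes S^rF\subset S^r(E\otimes F)$. Define
$$\mathcal A_\xi(E,F)=S\big((E\otimes F)[t]\big)\Big/\big(\deg w(s)\le D_\xi(r):\ r\ge1,\ w\in S^rE\otimes S^rF\big).$$
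Grade this algebra by placing $(E\otimes F)[t]$ in degree one. The relations with $r=1$ kill $E\otimes F\otimes t^j$ for $j\ge N$, so the graded pieces are finite-dimensional.

**Lemma 5.** *Let $E,F$ be nonzero and purely even. Let $\mathfrak s=\mathfrak{gl}(E^*\oplus F)$ and $\omega=\omega_{\dim E}$. As a $\mathfrak{gl}(E)\oplus\mathfrak{gl}(F)$-module, $\mathcal A_\xi(E,F)$ twisted by $|\xi|\omega$ is the fusion product of the $L_{\mathfrak s}(k_i\omega)$.*

*Proof.* Write $\mathfrak s=\mathfrak u^-\oplus\mathfrak s_0\oplus\mathfrak u^+$ with $\mathfrak u^-=E\otimes F$. Identify $S(\mathfrak u^-[t])$ with the module induced from the character $|\xi|\omega$ of $(\mathfrak s_0\oplus\mathfrak u^+)[t]$, evaluated at $0$. Call its generator $v$.

By (N), the fusion product is the quotient of this module by the submodule generated by the relations $\deg f(s)^rv\le D_\xi(r)$. The $\mathfrak s_0$-module $S^rE\otimes S^rF$ is simple and contains $f^r$. So this submodule contains the defining ideal $J$ of $\mathcal A_\xi$. It remains to show that $J$ is a submodule.

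The space $S^rE\otimes S^rF$ is spanned by the powers $Y^r$ with $Y\in\mathfrak u^-$ of rank one. Fix such a $Y$.

For $X\in\mathfrak s_0$ we have $[X\otimes t^j,Y(s)]=s^{-j}[X,Y](s)-Q(s)$, where $Q$ has coefficients in $\mathfrak u^-[t]$ and $\deg Q\le0$. Also $[X,Y]Y^{r-1}\in S^rE\otimes S^rF$ and $D_\xi(r-1)\le D_\xi(r)$. Hence $(X\otimes t^j)Y(s)^rv$ has degree at most $D_\xi(r)$ modulo $J$. So $J$ is $\mathfrak s_0[t]$-stable.

For $X\in\mathfrak u^+$ we have $\omega([X,Y])=\operatorname{tr}(XY)$ and $[[X,Y],Y]=-2\operatorname{tr}(XY)Y$. Therefore
$$X\,Y(s)^rv=r\operatorname{tr}(XY)\,s\,\big(|\xi|-s\partial_s\big)Y(s)^{r-1}v .$$
If $r\le k_1$, then $D_\xi(r-1)+1\le D_\xi(r)$. If $r>k_1$, then $D_\xi(r-1)=D_\xi(r)=|\xi|$, and $|\xi|-s\partial_s$ kills $s^{|\xi|}$. In both cases the right side has degree at most $D_\xi(r)$ modulo $J$. Since $[\mathfrak u^+,\mathfrak u^-[t]]\subset\mathfrak s_0[t]$, it follows that $J$ is $\mathfrak u^+$-stable.

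The subalgebras $\mathfrak u^-[t]$, $\mathfrak s_0[t]$ and $\mathfrak u^+$ generate $\mathfrak s[t]$, so $J$ is a submodule. ∎

Fix $H=\mathbb C^{0|n}$ and put
$$\mathcal A^H_\xi(E,F)=\mathcal A_\xi(E\oplus H^*,F\oplus H),\qquad \overline{\mathcal A}_\xi(E,F)=\mathcal A^H_\xi(E,F)\big/\big((H^*\otimes H)[t]\big).$$

**Changing parity.** We use a standard consequence of Schur–Weyl duality [BR]. Each graded piece of $\mathcal A_\xi$, $\mathcal A_\xi^H$ or $\overline{\mathcal A}_\xi$ is the cokernel of a map between finite sums of spaces $E^{\otimes a}\otimes F^{\otimes b}$. The components of this map are fixed linear combinations of permutations of the factors.

The piece is therefore a sum $\bigoplus(\mathbb S_\alpha E\otimes\mathbb S_\beta F)^{\oplus c_{\alpha\beta}}$ of products of Schur functors, with multiplicities independent of the superspaces $E,F$. We record them in a formal character
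$$\operatorname{ch}=\sum c_{\alpha\beta}\,(s_\alpha\otimes s_\beta)\,\tau^{\deg},$$
where the $s_\alpha$ are Schur functions. An identity of such characters may be checked on all purely even $E,F$, or on all purely odd $E,F$. It then holds for all superspaces.

In particular, Lemma 5 gives
$$\operatorname{ch}\mathcal A_\xi=\prod_i\operatorname{ch}\mathcal A_{(k_i)},\qquad\text{and hence}\qquad\operatorname{ch}\mathcal A^H_\xi=\prod_i\operatorname{ch}\mathcal A^H_{(k_i)}.\tag{5}$$

## 4. Proof of Theorem A in Case I

As a $\mathfrak p$-module, $\mathfrak g/\mathfrak q=\widetilde E\otimes\widetilde F$, where $\widetilde E=(V_+\oplus H)^*$ and $\widetilde F=V/V_+$. Write $f=a\otimes b$ with $a\in V_+^*$ and $b\in V_-$.

The subalgebra $\operatorname{Hom}(V_+\oplus H,V_+)$ of $\mathfrak p$ kills $\widetilde F$ and generates $S^r\widetilde E$ from $a^r$. The subalgebra $\operatorname{Hom}(V_-,H\oplus V_-)$ kills $\widetilde E$ and generates $S^r\widetilde F$ from $b^r$. So $\Pi_r$ is the image of $S^r\widetilde E\otimes S^r\widetilde F$. Since $\mathfrak p/\mathfrak q=H^*\otimes H$, we obtain
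$$\mathcal C_\xi=\overline{\mathcal A}_\xi(V_+^*,V_-).\tag{6}$$

We compute $\operatorname{ch}\overline{\mathcal A}_\xi$ on purely odd spaces, where the algebras have a geometric description.

### Nilpotent orbits

Let $\Omega=\mathbb C^{|\xi|}$, $G=GL(\Omega)$ and $G_\xi=\prod_iGL_{k_i}\subset G$. Let $\mathbb O$ be the conjugacy class of nilpotent matrices $A$ with $\dim\ker A^i=k_1+\dots+k_i$ for $1\le i\le N$. We use three classical facts.

* The closure $\overline{\mathbb O}$ is normal and Cohen–Macaulay [KP].
* $\mathbb C[\overline{\mathbb O}]\cong\mathbb C[G/G_\xi]$ as $G$-modules. This is the constancy of multiplicities along the sheets of $\mathfrak{gl}(\Omega)$ [BK, KP].
* The $G$-invariants of an endomorphism $A$, vectors $w$ and covectors $w^*$ are generated by the functions $\operatorname{tr}A^j$ and $w^*A^jw$ [P].

If $E,F$ are purely odd, of dimensions $a,b$, then $E\otimes F$ is even and $S^rE\otimes S^rF$ is the span of the $r\times r$ minors. So $\mathcal A_\xi(E,F)$ is generated by the coefficients of a $b\times a$ matrix $Z(s)=\sum Z_js^{j+1}$. The relations say that its $r\times r$ minors have degree at most $D_\xi(r)$.

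**Lemma 6.** *For purely odd $E,F$, the assignment $Z_j\mapsto CA^jB$ defines an isomorphism*
$$\mathcal A_\xi(E,F)\cong\mathcal B:=\mathbb C\big[\overline{\mathbb O}\times\operatorname{Hom}(\mathbb C^a,\Omega)\times\operatorname{Hom}(\Omega,\mathbb C^b)\big]^G,$$
*where $(A,B,C)$ denotes a point of the product.*

*Proof.* The assignment sends $Z(s)$ to $C(u-A)^{-1}B$. For $A\in\mathbb O$, the Jordan block sizes $\lambda_1\ge\lambda_2\ge\cdots$ form the partition conjugate to $\xi$. Pad this partition with zeros. The Smith form gives $(u-A)^{-1}=P\operatorname{diag}(u^{-\lambda_j})Q$ with $P,Q$ polynomial in $u$.

By Cauchy–Binet, the $r\times r$ minors of $C(u-A)^{-1}B$ have degree in $s$ at most $\lambda_1+\dots+\lambda_r=D_\xi(r)$. So the map is well defined. It is surjective by the third fact, since $G$ is reductive and $A$ is nilpotent.

Grade $\mathcal B$ by degree in $B$. By the second fact, there are isomorphisms of graded spaces
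$$\mathcal B\cong\mathbb C[B,C]^{G_\xi}\cong\bigotimes_i\mathcal A_{(k_i)}(E,F).$$
The last one holds because $\mathcal A_{(k)}$ is the polynomial ring on $Z_0$ modulo the minors of size $k+1$. By the fundamental theorems of invariant theory, this is the ring of $GL_k$-invariants of $a$ vectors and $b$ covectors.

By (5), the two sides of our surjection have the same Hilbert series. ∎

The next estimate is where the bound $k_N\ge2n-1$ enters the proof of (4).

**Lemma 7.** *Let $k_N\ge2n-1$. Put $X=\operatorname{Hom}(\mathbb C^n,\Omega)$ and $X^*=\operatorname{Hom}(\Omega,\mathbb C^n)$. The $Nn^2$ entries of the matrices $CA^jB$ $(0\le j<N)$ form a regular sequence in $\mathbb C[\overline{\mathbb O}\times X\times X^*]$.*

*Proof.* The ring is positively graded and Cohen–Macaulay, and the entries are homogeneous. So it suffices to show that their zero set $\mathcal Z$ has codimension at least $Nn^2$.

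Let $\mathfrak m=\operatorname{Mat}_n(\mathbb C[t]/t^N)$. Each $A\in\overline{\mathbb O}$ satisfies $A^N=0$, and so makes $X$ a right $\mathfrak m$-module by
$$B\cdot\sum_j\zeta_jt^j=\sum_j A^jB\zeta_j.$$
The fibre of $\mathcal Z$ over $(A,B)$ is the annihilator of $B\cdot\mathfrak m$ under the trace pairing. Its dimension is $\dim X-Nn^2+\dim\{\zeta:B\cdot\zeta=0\}$. Hence
$$\dim\mathcal Z=\dim X-Nn^2+\dim\Sigma,\qquad\text{where }\Sigma=\{(A,B,\zeta):B\cdot\zeta=0\}.$$
We must show that $\dim\Sigma\le\dim\mathbb O+\dim X$.

Divide $\Sigma$ into finitely many strata by fixing the conjugacy class of $A$ and the Smith form $\operatorname{diag}(t^{b_1},\dots,t^{b_n})$ of $\zeta$, where $0\le b_j\le N$. For $1\le i\le N$ put
$$\eta_i=\dim\ker A^i-\dim\ker A^{i-1},\qquad r_i=\#\{j:b_j<i\}.$$
We need three dimensions.

* The class of $A$ has dimension $|\xi|^2-\sum\eta_i^2$, whereas $\dim\mathbb O=|\xi|^2-\sum k_i^2$.
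* The matrices with the given Smith form are one orbit under left and right multiplication by units. Its tangent space $\mathfrak m\zeta+\zeta\mathfrak m$ has dimension $\sum_{j,j'}(N-\min(b_j,b_{j'}))=\sum_ir_i(2n-r_i)$.
* The map $B\mapsto B\cdot\zeta$ has rank $\sum_j\operatorname{rk}A^{b_j}=\sum_ir_i\eta_i$.

Write $\eta_i=k_i+e_i$. Then $\dim\mathbb O+\dim X$ minus the dimension of the stratum equals
$$\sum_i\big(\eta_i^2-k_i^2-r_i(2n-r_i)+r_i\eta_i\big)=2\sum_ik_ie_i+\sum_i\big(e_i^2+r_ie_i+r_i^2+r_i(k_i-2n)\big).$$

Since $A\in\overline{\mathbb O}$, the partial sums of the $e_i$ are nonnegative, and their total is zero. The $k_i$ are weakly decreasing, so summation by parts gives $\sum k_ie_i\ge0$.

Since $k_i-2n\ge-1$, the $i$th term of the last sum is at least
$$e_i^2+r_ie_i+r_i^2-r_i=\binom{r_i}2+\binom{r_i+e_i}2+\binom{e_i+1}2 .$$
This is nonnegative, because $a(a-1)/2\ge0$ for every integer $a$. ∎

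### Completion of the proof

Let $E,F$ be purely odd, and apply Lemma 6 to $E\oplus H^*$ and $F\oplus H$. The generators in $H^*\otimes H\otimes t^j$ $(j<N)$ become the functions of Lemma 7.

These functions remain a regular sequence after we adjoin the other columns of $B$ and rows of $C$. They remain regular on $G$-invariants, because they are invariant and taking invariants is exact. They have degree one and are fixed by $GL(E)\times GL(F)$. Therefore
$$\operatorname{ch}\overline{\mathcal A}_\xi=(1-\tau)^{Nn^2}\operatorname{ch}\mathcal A^H_\xi .\tag{7}$$
By the change of parity principle, (7) holds for all $E,F$. Together with (5), it gives $\operatorname{ch}\overline{\mathcal A}_\xi=\prod_i\operatorname{ch}\overline{\mathcal A}_{(k_i)}$. By (6), it remains to prove (4) for $\xi=(k)$.

Take $E=V_+^*$ and $F=V_-$. By (7) and the graded Nakayama lemma, $\mathcal A^H_{(k)}$ is free over $S(H^*\otimes H)$, of rank $\dim\overline{\mathcal A}_{(k)}$. This rank equals $\dim R$, where $R$ is obtained from $\mathcal A^H_{(k)}$ by specializing the block $H^*\otimes H$ to the identity matrix.

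The generators of $R$ form an even supermatrix
$$Z=\begin{pmatrix}\alpha&\beta\\ \gamma&1\end{pmatrix},$$
whose two off-diagonal blocks have $mn$ odd entries in total. The relations say that the map $S^{k+1}Z$ induced on symmetric powers of free $R$-modules is zero.

Invertible row and column operations transform $Z$ into $\alpha'\oplus1$, where $\alpha'=\alpha-\beta\gamma$. The $n$th symmetric power of a $(0|n)$-dimensional space is a line. So $S^{k+1-n}\alpha'$ is a direct summand of $S^{k+1}(\alpha'\oplus1)$, and it vanishes.

Thus the entries of $\alpha'$ generate a quotient of $S(E\otimes F)/(S^{k+1-n}E\otimes S^{k+1-n}F)$. That algebra has dimension $\dim L_{\mathfrak s}((k-n)\omega)$, by Lemma 5 if $k>n$ and trivially if $k=n$. The entries of $\alpha'$ and the $mn$ odd entries generate $R$. Hence $\dim R\le d(k)$, which proves Theorem A in Case I. ∎

## 5. Removing odd variables, and Case II

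Filtering by monomials in the odd currents is an idea of [BCM]. The following version works in a supercommutative algebra and lets different factors involve different odd variables.

Let $\mathfrak a$ have a basis consisting of one even letter $f$ and a finite set $\Gamma$ of odd letters. Choose integers $k_i\ge0$ and subsets $\Gamma_i\subset\Gamma$, for $1\le i\le N$. For a nonzero monomial $w\in S(\mathfrak a)$, let $\deg_iw$ count its letters in $\{f\}\cup\Gamma_i$. Put $D(w)=\sum_i\min(k_i,\deg_iw)$.

Let $\mathcal R$ be the quotient of $S(\mathfrak a[t])$ by all the relations $\deg w(s)\le D(w)$. Finally, put
$$d_M(k)=\sum_j\binom Mj\max(k+1-j,0).$$

**Lemma 8.** *If all $\Gamma_i=\Gamma$, or if $|\Gamma|\le2$, then $\dim\mathcal R\le\prod_id_{|\Gamma_i|}(k_i)$.*

*Proof.* We use induction on $|\Gamma|$. For $\Gamma=\emptyset$, apply Lemma 5 with $E=F=\mathbb C$, discarding the $k_i$ that are zero.

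Otherwise fix $y\in\Gamma$. For a monomial $w$ not containing $y$, put
$$I(w)=\{i:y\in\Gamma_i,\ k_i>\deg_iw\},\qquad\text{so that}\qquad D(wy)=D(w)+|I(w)|.$$

The sets $I(w)$ form a chain. This is clear if all $\Gamma_i=\Gamma$, or if $\Gamma=\{y\}$. If $\Gamma=\{x,y\}$, then
$$I(1)\supset I(x)\supset I(f)\supset I(fx)\supset I(f^2)\supset\cdots.$$
Renumber the indices so that every $I(w)$ is an initial segment of $I(1)=\{1,\dots,b\}$. Since $D(y)=b$, we have $y(s)=\sum_{c=1}^by_cs^c$ in $\mathcal R$, where $y_c=y\otimes t^{c-1}$.

Let $\mathcal R'$ be the subalgebra generated by the currents of the other letters. For $C\subset I(1)$ put $y_C=\prod_{c\in C}y_c$ and $\sigma(C)=\sum_{c\in C}c$. The spaces $\mathcal F^j=\sum_{\sigma(C)\ge j}\mathcal R'y_C$ form a finite decreasing filtration of $\mathcal R$.

Fix $C$ and $w$. Put $C'=C\setminus I(w)$ and $y_{<c}(s)=\sum_{a<c}y_as^a$. Consider
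$$P(s)=w(s)\,y_{C\setminus C'}\prod_{c\in C'}s^{-c}\big(y(s)-y_{<c}(s)\big).$$
Modulo $\mathcal F^{\sigma(C)+1}$, this equals $\pm w(s)y_C$.

Now expand the product. Since $y(s)^2=0$, each nonzero term contains at most one factor $s^{-c}y(s)$. Each factor $s^{-c}y_{<c}(s)$ has degree at most $-1$. For $c\in C'$ we have $c>|I(w)|$, so
$$\deg w(s)s^{-c}y(s)\le D(wy)-c\le D(w)-1.$$
Therefore $\deg P\le D(w)-|C'|$.

The number $D(w)-|C'|$ is exactly the value of $D(w)$ after $k_c$ is replaced by $k_c-1$ for all $c\in C$. So the image of $\mathcal R'y_C$ in $\mathcal F^{\sigma(C)}/\mathcal F^{\sigma(C)+1}$ is a quotient of the algebra attached to these new integers, with the letter $y$ removed.

Apply the induction hypothesis and sum over $C$. The result follows from $d_M(k)=d_{M-1}(k)+d_{M-1}(k-1)$ and $d_{M-1}(-1)=0$. ∎

In Case II, $\mathfrak g/\mathfrak p=\mathbb Cf\oplus\mathfrak g_{-1}$. The space $\mathfrak g_1$ acts on $S(\mathfrak g/\mathfrak p)$ by the operators $y\,\partial/\partial f$, where $y$ runs over $\mathfrak g_{-1}$. So $\Pi_r=S^r(\mathfrak g/\mathfrak p)$. Hence $\mathcal C_\xi=\mathcal R$, with $|\Gamma|=M$ and all $\Gamma_i=\Gamma$.

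For $k\ge M-1$ we have $d_M(k)=d(k)$. Lemma 8 gives (4), and the proof of Theorem A is complete. ∎

## 6. Proof of Theorem B

**The factors.** Let $v$ generate a finite-dimensional module of highest weight $k\epsilon_1+c\delta$. Then $E_{02}xv=cv$ and $E_{10}yv=(k+c)v$. All eigenvalues of $h_1=E_{11}-E_{22}$ are at least $-k$, so
$$f^{k+1}v=f^kxv=f^kyv=f^kxyv=0.\tag{8}$$
For $k\ge1$, apply $E_{10}$ to $f^kyv=0$. Since $[E_{10},f]=-x$, this gives
$$k\,f^{k-1}xyv=(k+c)f^kv.\tag{9}$$

Suppose $xv=0$. Then $c=0$, and the module is spanned by the $f^rv$ $(r\le k)$ and the $f^ryv$ $(r<k)$. It therefore equals its simple quotient $S^kV$, of dimension $2k+1$. Likewise, if $yv=0$, then $c=-k$ and the module is a twist of $S^kV^*$.

For $k\ge1$, the module $K(k,c)$ has dimension $4k$ and is simple unless $c\in\{0,-k\}$ [BCM, Propositions 2.4, 2.5]. In $K(k,0)$, the vector $xv$ is a highest weight vector killed by $x$. By the previous paragraph, the submodule it generates and the corresponding quotient are both simple. The same holds for $yv$ in $K(k,-k)$.

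Hence each $T_i$ is of one of two kinds:

* a generalized Kac module, with $xv_i\ne0\ne yv_i$ and dimension $4k_i=d_2(k_i)$;
* an atypical simple module, with exactly one of $xv_i,yv_i$ zero and dimension $2k_i+1=d_1(k_i)$.

**The relations hold.** The highest weight relations are immediate. Relations (1) follow from (8) and Lemma 1.

For (2), let $a_{r,i}$ be the contribution of the index $i$ to $a_r$. In $T$, consider
$$P=(r+1)f(s)^rx(s)y(s)v-\Big(\sum_i\frac{a_{r,i}}{u-z_i}\Big)f(s)^{r+1}v .$$
Its coefficient of $s^a$ lies in $T^{\le a-r-2}$. The class of that coefficient in $\operatorname{gr}_{a-r-2}T$ is the coefficient of $s^a$ in (2). By Lemma 1, it suffices to show that the pole of $P$ at $z_i$ has order at most $e=\min(k_i,\deg_i(f^rxy))$.

Put $j=\min(k_i,r+1)$. By (8), the pole has order at most $j+1$. Terms of order $j+1$ arise only from $f^{j-1}xyv_i$ in the first summand and from $f^jv_i$ in the second. Since $(r+1)\binom r{j-1}=j\binom{r+1}j$, the coefficient of $(u-z_i)^{-j-1}$ is the tensor product of
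$$\binom{r+1}j\big(j\,f^{j-1}xy-a_{r,i}f^j\big)v_i\tag{10}$$
with a vector in the other factors.

If $T_i$ is a generalized Kac module and $k_i\ge r+2$, then $e=j+1$ and there is nothing to prove. In all other cases $e=j$, and (10) vanishes:

* If $T_i$ is a generalized Kac module, then $j=k_i$, and (9) applies.
* If $xv_i=0$, then $xyv_i=fv_i$ and $a_{r,i}=j$.
* If $yv_i=0$, then $a_{r,i}=k_i+c_i=0$.

**The relations suffice.** Filter the module defined by the relations using the PBW filtration of $U(\mathfrak n^-[t])$. The second term of (2) has smaller PBW degree than the first. So the associated graded space is a quotient of the algebra $\mathcal R$ of §5, where $\Gamma=\{x,y\}$ and $\Gamma_i$ consists of the odd letters not killing $v_i$.

By Lemma 8, the module has dimension at most $\prod\dim T_i$. Its surjection onto the fusion product is therefore an isomorphism. ∎

## 7. Proof of Theorem C

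We use two results about Lie algebras.

**(G)** (Garland's identities; see [CP, §1].) Define elements $\Lambda_j$ by $\sum_j\Lambda_js^j=\exp\big(-\sum_{j\ge1}(h\otimes t^j)s^j/j\big)$. Let $w$ be a vector in an $\mathfrak{sl}_2[t]$-module that is locally finite over $\mathfrak{sl}_2$. Suppose that $e[t]w=0$ and $hw=\ell w$. Then
$$\Lambda_jw=0\quad(j>\ell),\qquad\sum_{j=0}^\ell(f\otimes t^{c-j})\Lambda_jw=0\quad(c\ge\ell).$$

**(CL)** [CL, Theorem 1.5.1] The graded local Weyl module of $\mathfrak{sl}_m[t]$ of highest weight $\mu$ has dimension $\prod_i\binom mi^{\mu(h_i)}$.

Each $W(\psi)$ is locally finite over $\mathfrak{sl}_m$, because the $e_i$ and $f_i$ act locally nilpotently.

### Step 1: necessity of (3)

Suppose $v\ne0$, and apply (G) to $v$ at the node $i$. The polynomial $P_i=\sum_j\psi(\Lambda_j)t^{\ell_i-j}$ satisfies the first condition in (3), and $(f_i\otimes P_ig)v=0$ for all $g$. For $i=p$, apply $E_{p0}$ and then $E_{0,p+1}$. This gives $(h_0\otimes P_pg)v=0$.

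### Step 2: a spanning set for coinvariants

In Steps 2 and 3 we assume $\psi(t\mathfrak h[t])=0$, so that $W=W(\psi)$ is graded. Let $\overline W=W/\mathfrak n^-_{\bar0}[t]W$.

The odd negative root vectors are $y_i=E_{0i}$ $(i\le p)$ and $x_j=E_{j0}$ $(j>p)$. List them as
$$(\theta_1,\dots,\theta_m)=(y_p,\dots,y_1,x_{p+1},\dots,x_m).$$
Put $i(a)=i$ if $\theta_a=y_i$, and $i(a)=j-1$ if $\theta_a=x_j$.

By PBW, $\overline W$ is spanned by the monomials $\Theta_m\cdots\Theta_1v$, where $\Theta_a$ is a product of $l_a$ distinct elements $\theta_a\otimes t^c$. Fix $(l_1,\dots,l_m)$, and let $U_a\subset W$ be the span of the corresponding vectors $\Theta_{a-1}\cdots\Theta_1v$. It is $\mathfrak h[t]$-stable. Let $n_a$ be the value of its weight on $h_{i(a)}$.

With $i=i(a)$, we have three facts.

1. $\theta_a=\pm[\zeta,f_i]$, where $\zeta=E_{0,i+1}$ if $a\le p$ and $\zeta=E_{i0}$ if $a>p$.
2. $f_i$ commutes with $\theta_b$ for all $b\ge a$.
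3. $e_i[t]U_a=0$.

The first two are matrix computations. For the third, $e_i$ commutes with all $\theta_b$ with $b<a$, except when $a=p+1$. In that case the only nonzero bracket is $[e_p,y_p]=-E_{0,p+1}$. The currents of this element anticommute with those of all the $y_l$, and they kill $v$.

If $n_a<0$, then $U_a=0$ by fact 3. Otherwise, repeated use of (G) gives
$$(f_i\otimes t^c)U_a\subset\sum_{c'<n_a}(f_i\otimes t^{c'})U_a .$$
Applying $\zeta$ and using fact 1, we get
$$(\theta_a\otimes t^c)U_a\subset\sum_{c'<n_a}(\theta_a\otimes t^{c'})U_a+f_i[t]W.$$

By fact 2, the space $f_i[t]W$ is stable under $\theta_b[t]$ for $b\ge a$. The factors of $\Theta_a$ anticommute. So in $\overline W$ we can reduce all exponents in $\Theta_a$ below $n_a$, one at a time, without changing any $\Theta_b$ with $b>a$.

Do this for $a=m,m-1,\dots,1$. We conclude that $\overline W$ is spanned by the monomials in which, for every $a$, all exponents in $\Theta_a$ are less than $n_a$.

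### Step 3: the upper bound

We first claim that
$$\dim W\le\sum_\mu\dim\overline W_\mu\prod_i\binom mi^{\mu(h_i)}.\tag{11}$$
We prove this for every graded $\mathfrak g_{\bar0}[t]$-quotient $Q$ of $W$, by induction on $\dim\overline Q$.

If $Q\ne0$, choose a maximal weight $\mu$. Then $Q_\mu\cong\overline Q_\mu$ is finite-dimensional. A homogeneous vector of top degree in $Q_\mu$ generates a quotient of a graded local Weyl module of $\mathfrak{sl}_m[t]$. Factoring out this submodule lowers $\dim\overline Q_\mu$ by one and increases no other $\dim\overline Q_\nu$. So (11) follows from (CL).

To bound the right side of (11), consider positions $0,\dots,m$, and place $\ell_i$ labelled tokens at position $i$ for $1\le i<m$. At stage $a$, choose $l_a$ of the tokens at position $i(a)$. Move them one place left if $a\le p$, and one place right if $a>p$.

The $\mathfrak{sl}_m$-weights of $y_i$ and $x_j$ are $\omega_{i-1}-\omega_i$ and $\omega_j-\omega_{j-1}$, where $\omega_0=\omega_m=0$. So the current weight is always the sum, over all tokens, of $\omega_{\text{position}}$. In particular, stage $a$ offers $\binom{n_a}{l_a}$ choices. This is also the number of choices of $\Theta_a$ allowed by Step 2.

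The right side of (11) is therefore at most the sum, over all histories, of
$$\prod_{\text{tokens}}\binom m{\text{final position}}.$$
The tokens move independently. A token starting at $i<p$ can end at any $j\le i$. One starting at $i>p$ can end at any $j\ge i$. One starting at $p$ can end anywhere. Each endpoint is reached in exactly one way. Hence
$$\dim W\le\phi:=\prod_i\phi_i^{\ell_i}.\tag{12}$$

### Step 4: deformation

Fix the $\ell_i$ and $c=\psi(h_0)$, with $c=0$ if $\ell_p=0$. The functionals satisfying (3) form an affine space. Its coordinates are the non-leading coefficients of the $P_i$ and the numbers $\psi(h_0\otimes t^j)$ for $1\le j<\ell_p$. Its coordinate ring $R$ is positively graded, with each function $\psi\mapsto\psi(h\otimes t^j)$ homogeneous of degree $j$.

Imposing the defining relations over $R$ gives a nonnegatively graded $R$-module $\mathbb W$ whose fibres are the $W(\psi)$. The fibre at the origin is the graded Weyl module. By (12) and the graded Nakayama lemma, there is a surjection $R^{\phi}\to\mathbb W$.

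Consider the dense open set where $\prod_iP_i$ has distinct roots. There $\psi(h_0\otimes g)=\sum_{P_p(z)=0}c_z\,g(z)$ for some numbers $c_z$. So $\psi$ is the highest weight of the cyclic module
$$\bigotimes_{i\ne p}\ \bigotimes_{P_i(z)=0}\Phi_i^{\,z}\ \otimes\bigotimes_{P_p(z)=0}K(1,c_z)^z .$$
By Theorem A, $\dim K(1,c_z)=2^m$, so this quotient of $W(\psi)$ has dimension $\phi$.

Every element of the kernel of $R^\phi\to\mathbb W$ thus vanishes on a dense set, and so is zero. Hence $\mathbb W$ is free of rank $\phi$. It follows that $\dim W(\psi)=\phi$ for every $\psi$ satisfying (3).

Finally, each fusion product listed in Theorem C is a quotient of the graded Weyl module and has dimension $\phi$. The two modules are therefore isomorphic. ∎
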